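\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\ii}{\mathrm i}
\newcommand{\cC}{\mathcal C}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cV}{\mathcal V}
\newcommand{\cE}{\mathcal E}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\en}[1]{\|#1\|_{\mathrm e}}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{Tr}

\title{Extreme eigenvalues of residual matrices of networks\\ with estimated node parameters}
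\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $A$ be the adjacency matrix of a dense random graph with independent edges, $\wh P$ a fitted matrix of edge probabilities, and $R$ the matrix of standardized residuals. For the stochastic block model, the largest eigenvalue of $R$ has a Tracy--Widom limit, which is the basis of a standard goodness-of-fit test. We determine what happens when every node has its own estimated parameters, as in degree-corrected, mixed membership and random dot product models. Fitting then perturbs $R$ by a matrix whose norm is of order one. We attach to the estimator an explicit deterministic matrix $\cC$. Each eigenvalue $\mu>2$ of $\cC$ creates outliers of $R$ at $\pm\mu/\sqrt{\mu-1}$, and the remaining extreme eigenvalues have Tracy--Widom fluctuations. Efficient estimators satisfy $\|\cC\|\le1$, so one step of Fisher scoring gives an asymptotically exact test. In the degree-corrected block model, the usual degree-based fit is valid when the edge probabilities stay below $2\sqrt2-2$. Without this restriction it can reject a correct model with probability tending to one.
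\end{abstract}

\section{Introduction}

Consider a random graph on $n$ nodes whose edges appear independently with probabilities $P_{ij}$, and let $A$ be its adjacency matrix. A statistical model restricts the form of $P$, and one wants to decide whether an observed network is compatible with the model. Given a fit $\wh P$, a natural diagnostic is the residual matrix
\begin{equation}\label{defR}
R_{ij}:=\frac{A_{ij}-\wh P_{ij}}{\sqrt{n\wh P_{ij}(1-\wh P_{ij})}}\quad(i\ne j),\qquad R_{ii}:=0 .
\end{equation}
If $\wh P$ were equal to $P$, then $R$ would be a Wigner matrix, and $n^{2/3}(\lambda_1(R)-2)$ would converge to the Tracy--Widom law $\mathrm{TW}_1$ \cite{TW}. Bickel and Sarkar \cite{BS} proved that this limit survives fitting in the Erd\H os--R\'enyi model. Lei \cite{Lei} proved it for dense stochastic block models and obtained a goodness-of-fit test; see \cite{HCZ} for recent work on that model. With a fixed number of blocks, the entries of $\wh P-P$ are of order $n^{-1}$, and fitting changes $R$ by a matrix of vanishing norm.

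Real networks have heterogeneous degrees, so the models used in practice give each node its own parameters. The main example is the degree-corrected block model (DCBM) of Karrer and Newman \cite{KN}. The question of extending the spectral test to this model goes back to \cite{Lei}, and to our knowledge the null distribution of $\lambda_1(R)$ has remained unknown. The existing rigorous tests use other statistics: cycle counts \cite{JKTW}, subsampled residuals \cite{HYF}, or ratios of eigengaps of $A$ \cite{WDZLT}. The degree-corrected residual itself has been calibrated by simulation \cite{HW}.

The difficulty is that a node parameter can only be estimated to accuracy $n^{-1/2}$. The error in the numerator of \eqref{defR} then changes $R$ by a matrix of norm of order one, and the error in the denominator changes it by a matrix of full rank and of norm $n^{-1/2}$. Both are much larger than the Tracy--Widom scale $n^{-2/3}$, and both are functions of the noise that they perturb.

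In this paper we solve the problem for dense networks, for a general class of models and estimators. Our starting point is the method by which Yang \cite{Yang} proved central limit theorems for generalized resolvent entries $\langle u,Gv\rangle$ of sample covariance matrices. There, a random matrix entry is removed by a cumulant expansion, part of the resulting sum is collected into a new deterministic direction to which the anisotropic local law applies, and the rest is bounded by Ward identities. We apply this scheme to the estimation error, and so control the resolvent in directions that depend on the data. Cumulant expansions of resolvents go back to \cite{KKP,LP}, and our self-improving moment bound is in the spirit of \cite{HKR}. The passage from resolvent estimates to the sticking of eigenvalues follows the theory of finite rank deformations \cite{KY}.

The main contributions are the following.
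\begin{itemize}
\item For any asymptotically linear estimator, we describe the extreme eigenvalues of $R$ in terms of one deterministic matrix $\cC$. There is a sharp transition at $\|\cC\|=2$; see Theorem \ref{thm_main}.
\item One step of Fisher scoring always leads to the Tracy--Widom law; see Theorem \ref{thm_step}. This gives asymptotically exact tests for the DCBM and for the hypothesis that $P$ has rank $K$; see Theorems \ref{thm_dcbm} and \ref{thm_rank}.
\item The direct extension of Lei's test to the DCBM is valid when the edge probabilities stay below $2\sqrt2-2\approx0.83$, and it is not valid in general; see Theorem \ref{thm_dcbm}.
\end{itemize}

Section \ref{sec_main} contains the statements. Section \ref{sec_tools} collects known tools, and Section \ref{sec_overview} outlines the proof. We prove the resolvent estimates in Section \ref{sec_res}, Theorem \ref{thm_main} in Section \ref{sec_eig}, and the other theorems in Section \ref{sec_est}.

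\medskip
\noindent\textbf{Conventions.} Limits are taken as $n\to\infty$. The letters $C$ and $\tau$ denote large and small positive constants, and ``bounded'' means bounded uniformly in $n$ and in all indices. We write $\|\cdot\|$ for the Euclidean and operator norms and $\circ$ for the entrywise product. A symmetric matrix $M$ has eigenvalues $\lambda_1(M)\ge\lambda_2(M)\ge\cdots$, of which $n_+(M)$ are positive. We write $X\prec\rho$, or $X=O_\prec(\rho)$, if $\mathbb P(|X|>n^\varepsilon\rho)\le n^{-D}$ for all fixed $\varepsilon,D>0$ and all large $n$, uniformly in any parameters. Such bounds can be multiplied, and summed over polynomially many terms.

\section{Definitions and Main Result}\label{sec_main}

\subsection{The model}

Node $i$ carries a deterministic parameter $\theta_i=(x_i,y_i)\in\R^d\times\R^{d'}$, where $d$ and $d'$ are fixed. The part $x_i$ is estimated at the rate $n^{-1/2}$. The part $y_i$ holds whatever is known or is estimated more accurately, such as a community label or a copy of a global parameter. Let $F(\theta,\theta')=F(\theta',\theta)$ be a fixed $C^\infty$ function, and let $\nabla F$ denote its gradient in the $x$-part of the first argument.

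\begin{assumption}\label{ass}
The $\theta_i$ are bounded, and $P_{ij}:=F(\theta_i,\theta_j)\in[\tau,1-\tau]$ for all $i,j$. The matrix $A$ is symmetric with zero diagonal, and $A_{ij}$, $i<j$, are independent Bernoulli variables with means $P_{ij}$.
\end{assumption}

Put $v_{ij}:=P_{ij}(1-P_{ij})$ and
\[
W_{ij}:=\frac{A_{ij}-P_{ij}}{\sqrt{nv_{ij}}}\qquad(i\ne j).
\]
We complete $W$ with independent diagonal entries, uniform on $\{\pm n^{-1/2}\}$ and independent of $A$. Then $W$ is a Wigner matrix whose entries have variance $n^{-1}$ and are bounded by $Cn^{-1/2}$.

\subsection{Estimators and the inflation matrix}

\begin{definition}[Regular estimators]\label{def_reg}
An estimator $\wh\theta_i=(\wh x_i,\wh y_i)$ is regular if there are bounded deterministic vectors $\psi_{ij}\in\R^d$ such that
\begin{equation}\label{regular}
\wh x_i=x_i+\xi_i+O_\prec(n^{-1}),\qquad \wh y_i=y_i+O_\prec(n^{-1}),\qquad \xi_i:=n^{-1/2}\sum_j\psi_{ij}W_{ij}.
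\end{equation}
\end{definition}

We define $R$ by \eqref{defR} with $\wh P_{ij}=F(\wh\theta_i,\wh\theta_j)$. All estimators and residuals may be defined arbitrarily on the negligible event where a denominator below fails to be positive or invertible.

Let $g_{ij}:=\nabla F(\theta_i,\theta_j)/\sqrt{v_{ij}}$. Let $g_i$ and $\psi_i$ be the $n\times d$ matrices whose $j$-th rows are $g_{ij}^\top$ and $\psi_{ij}^\top$. We define the $n\times n$ matrices
\begin{equation}\label{defC}
\Pi_i:=\frac1n g_i\psi_i^\top,\qquad \cC:=\frac1n\sum_{i=1}^n(I-\Pi_i)(I-\Pi_i)^\top ,
\end{equation}
and call $\cC$ the \emph{inflation matrix}. To interpret it, let
\begin{equation}\label{defZ}
Z_{ij}:=n^{-1/2}\langle g_{ij},\xi_i\rangle=(\Pi_iWe_i)_j .
\end{equation}
This is the first order effect of fitting $x_i$ on the $i$-th row of $R$. We have $u^\top\cC u=\E\|(W-Z)u\|^2$ for deterministic $u$. Thus $\cC$ measures how much fitting inflates the variance of the residuals in each direction.

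Let $\mu_1\ge\mu_2\ge\cdots$ be the eigenvalues of $\cC$, and let $k_0:=\#\{a:\mu_a>2\}$. Each $\Pi_i$ has bounded norm and rank at most $d$. So $\cC-I$ has bounded trace norm, and $\mu_1$ and $k_0$ are bounded.

\subsection{Main results}

\begin{theorem}\label{thm_main}
Suppose that Assumption \ref{ass} holds, that $\wh\theta$ is regular, and that $\min_a|\mu_a-2|\ge\tau$. Then the following hold for either choice of sign.
\begin{itemize}
\item[(i)] $\max_{a\le k_0}\big|\lambda_a(\pm R)-\mu_a/\sqrt{\mu_a-1}\big|\to0$ in probability.
\item[(ii)] For each fixed $k\ge1$, with probability tending to one,
\[
|\lambda_{k_0+k}(\pm R)-\lambda_k(\pm W)|\le n^{-2/3-1/100}.
\]
\end{itemize}
Consequently, $\big(n^{2/3}(\lambda_{k_0+a}(\pm R)-2)\big)_{a\le k}$ has the same limit law as the $k$ largest rescaled eigenvalues of the GOE. Moreover, $n^{2/3}(\lambda_1(\pm R)-2)$ converges to $\mathrm{TW}_1$ if and only if $\|\cC\|<2$ for all large $n$.
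\end{theorem}

The next result removes the outliers. For a collection of parameters $\vartheta=(\vartheta_i)$, write $F_{ij}=F(\vartheta_i,\vartheta_j)$ and $\nabla F_{ij}=\nabla F(\vartheta_i,\vartheta_j)$. The score and the Fisher information of node $i$ are
\[
S_i(\vartheta):=\frac1n\sum_{j\ne i}\frac{A_{ij}-F_{ij}}{F_{ij}(1-F_{ij})}\nabla F_{ij},\qquad
\mathcal I_i(\vartheta):=\frac1n\sum_j\frac{\nabla F_{ij}\nabla F_{ij}^\top}{F_{ij}(1-F_{ij})}.
\]
The \emph{one-step update} of an estimator $\wt\theta$ is
\begin{equation}\label{onestep}
\wh x_i:=\wt x_i+\mathcal I_i(\wt\theta)^{-1}S_i(\wt\theta),\qquad \wh y_i:=\wt y_i .
\end{equation}
This is Le Cam's construction. It was used for random dot product graphs in \cite{XX}.

\begin{theorem}\label{thm_step}
Suppose that Assumption \ref{ass} holds, that $\mathcal I_i(\theta)\ge\tau I$ for all $i$, and that $\wt\theta$ is regular. Then its one-step update is regular with $\|\cC\|\le1$. Hence the updated fit satisfies $n^{2/3}(\lambda_1(\pm R)-2)\Rightarrow\mathrm{TW}_1$.
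\end{theorem}

We turn to the DCBM with a fixed number $K$ of communities. Here $P_{ij}=t_it_jB_{s(i)s(j)}$, where $s(i)\in\{1,\dots,K\}$, $t_i>0$, and $B$ is symmetric. As in \cite{Lei}, we assume that the labels are known, or are recovered exactly up to a permutation with probability tending to one; see \cite{ZLZ} for such procedures. Let $d_i$ be the degree of node $i$, and put $O_{ab}:=\sum_{s(i)=a,\,s(j)=b}A_{ij}$ and $O_a:=\sum_bO_{ab}$. The usual fit \cite{KN} is
\begin{equation}\label{degfit}
\wt P_{ij}:=\frac{d_id_j\,O_{s(i)s(j)}}{O_{s(i)}O_{s(j)}} .
\end{equation}
Its one-step update is
\begin{equation}\label{degfit2}
\wh P_{ij}:=(1+\epsilon_i)(1+\epsilon_j)\wt P_{ij},\qquad
\epsilon_i:=\frac{\sum_{j\ne i}(A_{ij}-\wt P_{ij})/(1-\wt P_{ij})}{\sum_j\wt P_{ij}/(1-\wt P_{ij})}.
\end{equation}

\begin{theorem}\label{thm_dcbm}
Consider a DCBM with $P_{ij}\in[\tau,1-\tau]$ and with at least $\tau n$ nodes in each community.
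\begin{itemize}
\item[(i)] For the fit \eqref{degfit2}, $n^{2/3}(\lambda_1(\pm R)-2)\Rightarrow\mathrm{TW}_1$.
\item[(ii)] The same holds for the fit \eqref{degfit} if $\max_{i,j}P_{ij}\le p_*$ for a constant $p_*<2\sqrt2-2$.
\item[(iii)] Take two communities of equal size, with $P_{ij}=0.98$ within communities and $P_{ij}=0.5$ between them. For the fit \eqref{degfit}, $\lambda_1(\pm R)\to\mu/\sqrt{\mu-1}\approx2.44$ in probability, where $\mu=(80/37)^2$.
\end{itemize}
\end{theorem}

Mixed membership models, their degree-corrected versions and random dot product graphs all have $P$ of low rank. For them, let $\wt P=\wh U\wh\Lambda\wh U^\top$ be the part of the spectral decomposition of $A$ that belongs to the $K$ eigenvalues of largest modulus. Write $\wt P_{ij}=\wt x_i^\top\wt\Lambda\wt x_j$ with $\wt x_i\in\R^K$, and apply \eqref{onestep} to the $\wt x_i$, keeping $\wt\Lambda$ fixed. The resulting $\wh P$ does not depend on the factorization, because \eqref{onestep} commutes with invertible linear changes of the variable $x$.

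\begin{theorem}\label{thm_rank}
Suppose that $P_{ij}\in[\tau,1-\tau]$, that $P$ has fixed rank $K$, and that its nonzero eigenvalues have modulus at least $\tau n$. Then the updated spectral fit satisfies $n^{2/3}(\lambda_1(\pm R)-2)\Rightarrow\mathrm{TW}_1$.
\end{theorem}

\begin{remark}
In the Tracy--Widom cases, rejecting the model when $n^{2/3}(\lambda_1(R)-2)$ exceeds the $(1-\alpha)$-quantile of $\mathrm{TW}_1$ has asymptotic level exactly $\alpha$. Comparing $n^{2/3}(\|R\|-2)$ with the $(1-\alpha/2)$-quantile has asymptotic level at most $\alpha$. In the example of Theorem \ref{thm_dcbm}(iii), both tests reject the true model with probability tending to one if the fit \eqref{degfit} is used.
\end{remark}

\begin{remark}
The threshold $2$ is the one at which a Gaussian matrix with one row and column of inflated variance acquires an outlier; see \cite{BFF}. We do not treat the critical case $\mu_a\to2$, sparse networks, or a growing number of communities.
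\end{remark}

\section{Basic tools}\label{sec_tools}

Let $G(z):=(W-z)^{-1}$ and $G_{uv}:=u^\top Gv$ for real vectors $u,v$. We write $i$ in place of $e_i$ in subscripts. Let $m(z)$ be the Stieltjes transform of the semicircle law, so that $m+m^{-1}=-z$. For a large constant $C_0$, put
\[
\eta_0:=n^{-2/3},\qquad z_0:=2+\ii\eta_0,\qquad \mathbf D:=\{E+\ii\eta:\ 2\le E\le C_0,\ \eta_0\le\eta\le1\}.
\]

\begin{theorem}[Known results on Wigner matrices]\label{thm_known}
The matrices $\pm W$ have the following properties.
\begin{itemize}
\item[(i)] (Isotropic local law \cite{KY,BEKYY}.) For $z\in\mathbf D$ and deterministic unit vectors $u,v$,
\[
|G_{uv}-m\langle u,v\rangle|\prec\sqrt{\frac{\im m}{n\eta}}+\frac1{n\eta}.
\]
\item[(ii)] (Rigidity \cite{EYY}.) If $\gamma_k$ is the upper $(k/n)$-quantile of the semicircle law, then $|\lambda_k-\gamma_k|\prec n^{-2/3}\min(k,n+1-k)^{-1/3}$.
\item[(iii)] (Edge universality \cite{BEY}.) For fixed $k$, the vector $(n^{2/3}(\lambda_a-2))_{a\le k}$ has the same limit law as for the GOE.
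\end{itemize}
\end{theorem}

On $\mathbf D$ we have $|m|\le1$ and $\im m\le C\sqrt\eta$. So (i) gives, for bounded deterministic real $u,v$,
\begin{equation}\label{iso}
G_{uv}=m\langle u,v\rangle+O_\prec(n^{-1/3}),\qquad \im G_{uv}\prec\sqrt\eta .
\end{equation}
For every real vector $u$, random or not, we have the Ward identity
\begin{equation}\label{ward}
\sum_i|G_{ui}|^2=\eta^{-1}\im G_{uu}.
\end{equation}
The matrix Bernstein inequality \cite{Tropp} gives, for every deterministic $h$ with bounded entries,
\begin{equation}\label{hadamard}
\|h\circ W\|\prec1 .
\end{equation}

\begin{lemma}[Cumulant expansion \cite{KKP,LP}]\label{lem_cum}
Let $X$ be a centered random variable with $|X|\le t$ and cumulants $\kappa_r(X)$. For smooth $f$ and $\ell\ge1$,
\[
\Big|\E Xf(X)-\sum_{r=1}^\ell\frac{\kappa_{r+1}(X)}{r!}\E f^{(r)}(X)\Big|\le C_\ell\,t^{\ell+2}\sup_{|s|\le t}|f^{(\ell+1)}(s)| .
\]
\end{lemma}

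We call $h$ a \emph{smooth kernel} if $h_{ij}=\chi(\theta_i,\theta_j)$ for a fixed $C^\infty$ function $\chi$. Multiplying $\chi$ by a cutoff and expanding it in a real Fourier series, we get
\begin{equation}\label{fourier}
h=\sum_{\nu\ge1}\alpha_\nu\varphi_\nu\phi_\nu^\top,\qquad \|\varphi_\nu\|_\infty,\|\phi_\nu\|_\infty\le1,\qquad |\alpha_\nu|\le C_D\nu^{-D}\ \text{ for all }D,
\end{equation}
with deterministic real vectors $\varphi_\nu,\phi_\nu$. Since $P_{ij}\in[\tau,1-\tau]$, any product of derivatives of $F$ and powers of $F(1-F)$ defines a smooth kernel: multiply it by a cutoff in the value of $F$. In particular, each component of $g_{ij}$ is a smooth kernel.

\section{Overview of the proof}\label{sec_overview}

A Taylor expansion gives
\[
R=W-Z-Z^\top+\cV ,
\]
where $\cV$ has norm of order $n^{-1/2}$. The largest part of $\cV$ comes from the estimated variances, and has entries of the form $\xi_ih_{ij}W_{ij}$. The operator norm is too crude to discard it. We show instead that $\cV$ is small relative to $|W-z_0|$. This reduces to bounds on sums $\sum_i\xi_if_i$, where the $f_i$ are built from resolvent entries and depend on the $\xi_i$.

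Taking absolute values in such a sum loses a factor $\sqrt n$. The cumulant expansion recovers it. Its leading term replaces $\xi_i$ by $n^{-1}$ times a derivative in one deterministic direction of rank two, and such derivatives produce only generalized resolvent entries, which \eqref{iso} controls. This is Lemma \ref{lem_avg}.

By \eqref{fourier}, the matrix $Z+Z^\top$ has rank at most $n^\varepsilon$ up to a negligible error. However, half of the vectors that span its range are linear functions of $W$, so the isotropic law does not apply to them. Proposition \ref{prop_law} computes the resolvent in these directions. The answer differs from the isotropic one by explicit terms in $m^2$ and $m^3$. After a Schur complement, these terms combine into $\cC-(1+m^{-2})I$. At the edge $m=-1$, which explains the threshold $2$.

\section{Resolvents in data-dependent directions}\label{sec_res}

\subsection{Row statistics and observables}

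For a deterministic real $n\times n$ matrix $b$ with rows $b_i$ of bounded norm, define the \emph{row statistic} $\zeta(b)\in\R^n$ by
\[
\zeta(b)_i:=\sum_jb_{ij}W_{ij}.
\]
Hoeffding's inequality gives $\zeta(b)_i\prec n^{-1/2}$. We call $b$ and $\zeta(b)$ \emph{balanced} if the columns of $b$ also have bounded norm, and \emph{flat} if $|b_{ij}|\le Cn^{-1/2}$. Flat statistics are balanced. For each $\alpha\le d$, the vector $\xi^\alpha$ formed by the $\alpha$-th components of the $\xi_i$ is a flat row statistic.

A \emph{direction} is a matrix $V=e_iy^\top+ye_i^\top$, where $y\in\R^n$ is deterministic and bounded. Let $\partial_V$ be the derivative with respect to $W$ in this direction. Then
\begin{equation}\label{deriv}
\partial_VG=-Ge_iy^\top G-Gye_i^\top G,\qquad
\partial_V\zeta(b)=\langle b_i,y\rangle e_i+(y_jb_{ji})_{j=1}^n .
\end{equation}
The vector $\partial_V\zeta(b)$ is deterministic and has bounded Euclidean norm. If $b$ is balanced, it also has bounded $\ell^1$ norm, by the Cauchy--Schwarz inequality.

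The derivative $\partial_{ij}$ in the variable $W_{ij}=W_{ji}$ is of the form $\partial_V$, with $y=e_j$ if $j\ne i$ and $y=e_i/2$ if $j=i$. Hence so is
\[
\partial_i^b:=\sum_jb_{ij}\partial_{ij},\qquad\text{with}\quad y=\wh b_i:=b_i-\tfrac12b_{ii}e_i .
\]

An \emph{observable} is a polynomial of bounded degree in the entries of $W$, $G(z)$ and $\overline{G(z)}$, for boundedly many $z\in\mathbf D$, with deterministic coefficients bounded by a power of $n$. Since $\|G\|\le n$, an observable is deterministically bounded by a power of $n$. So bounds of the type $\prec$ can be inserted into expectations of observables at a cost $O(n^{-D})$, for any $D$.

\begin{definition}
For deterministic $\rho\in[n^{-1},1]$, we write $f\in\cS(\rho)$ if $f$ is an observable and $\partial_{V_1}\cdots\partial_{V_k}f\prec\rho$ for each fixed $k\ge0$, uniformly in the directions. For a family of observables, all bounds are required to be uniform.
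\end{definition}

The class $\cS(\rho)$ is closed under derivatives, and $\cS(\rho)\cS(\rho')\subset\cS(\rho\rho')$. By \eqref{deriv}, a derivative of $G_{uv}$ is a sum of products of generalized entries in bounded deterministic real directions. By \eqref{iso}, such a product is $O_\prec(1)$ and its imaginary part is $O_\prec(\sqrt\eta)$. Therefore
\begin{equation}\label{base}
G_{uv}\in\cS(1),\qquad \im G_{uv}\in\cS(\sqrt\eta)
\end{equation}
for bounded deterministic real $u,v$.

\begin{lemma}\label{lem_exp}
Let $(f_i)$ be a family of observables and $\zeta=\zeta(b)$ a row statistic. For each $D$ there is a fixed $\ell$ such that
\begin{equation}\label{expand}
\E\sum_i\zeta_if_i=\frac1n\sum_i\E\,\partial_i^bf_i+\sum_{r=2}^\ell\sum_{i,j}\omega^{(r)}_{ij}\,\E\,\partial_{ij}^rf_i+O(n^{-D}).
\end{equation}
The coefficients are deterministic and satisfy $|\omega_{ij}^{(r)}|\le C_rn^{-(r+1)/2}|b_{ij}|$. In particular, $\sum_{i,j}|\omega_{ij}^{(r)}|\le C_rn^{-(r-2)/2}$.
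\end{lemma}

\begin{proof}
Apply Lemma \ref{lem_cum} to $\E W_{ij}f_i$, conditionally on the other entries, and sum against $b_{ij}$. The terms with $r=1$ give the first sum, because all variances equal $n^{-1}$. The last bound follows from $\sum_j|b_{ij}|\le C\sqrt n$.

To bound the remainder, let $G^s$ be the resolvent after $W_{ij}=W_{ji}$ is replaced by $s$, where $|s|\le Cn^{-1/2}$. Write $\|\cdot\|_{\max}$ for the largest modulus of an entry. The resolvent identity gives
\[
\|G^s\|_{\max}\le\|G\|_{\max}+Cn^{-1/2}\|G\|_{\max}\|G^s\|_{\max},
\]
so $\sup_s\|G^s\|_{\max}\prec1$. The derivative $\partial_{ij}^{\ell+1}$ turns a monomial into at most $C_\ell$ monomials. Hence the supremum over $s$ of $|\partial_{ij}^{\ell+1}f_i|$ is $O_\prec(n^{C_1})$, with $C_1$ independent of $\ell$. It is also deterministically bounded by a power of $n$. The total remainder is therefore $O_\prec(n^{2+C_1-(\ell+2)/2})$, and we take $\ell$ large.
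\end{proof}

\subsection{An averaging lemma}

\begin{lemma}\label{lem_avg}
Let $\zeta$ be a row statistic and let $f_i\in\cS(\rho)$. Suppose that one of the following holds:
\begin{itemize}
\item[(a)] $\zeta$ is balanced;
\item[(b)] $\sum_iy_if_i\in\cS(\rho)$ for all bounded deterministic $y\in\R^n$.
\end{itemize}
Then $\sum_i\zeta_if_i\in\cS(\rho)$.
\end{lemma}

\begin{proof}
We may assume that the $f_i$ are real. Consider the family of all sums
\[
T=\sum_i\zeta_if_i',\qquad f_i'=\partial_{V_1}\cdots\partial_{V_k}f_i,\qquad k\ge0\text{ fixed}.
\]
By the Leibniz rule, any derivative of $T$ is another member of this family, plus boundedly many terms $\sum_i(\partial_V\zeta_i)f_i''$, where $f_i''$ is a derivative of $f_i$. These terms are $O_\prec(\rho)$. Under (a) this follows from the $\ell^1$ bound on $\partial_V\zeta$, and under (b) from the Euclidean bound. So it suffices to prove that $T\prec\rho$ for all members of the family.

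Suppose that $T\prec\Lambda$ for all members, where $\rho\le\Lambda\le\sqrt n\rho$. This holds with $\Lambda=\sqrt n\rho$, because $\zeta_i\prec n^{-1/2}$. All derivatives of $T$ are then $O_\prec(\Lambda)$. Apply \eqref{expand} to
\[
\E T^{2p}=\E\sum_i\zeta_i\,f_i'\,T^{2p-1}.
\]
The terms with $r$ derivatives have total weight $O(n^{-(r-2)_+/2})$. In each of them, some number $l\le r$ of the factors $T$ are differentiated. Hence
\[
\E T^{2p}\prec\sum_{l=0}^{2p-1}n^{-(l-2)_+/2}\rho\,\Lambda^l\,\E|T|^{2p-1-l}+n^{-D}.
\]
Put $\Lambda_1:=\rho^{1/3}\Lambda^{2/3}\ge\rho$. For $l=0,1$ we have $\rho\Lambda^l\le\Lambda_1^{l+1}$. For $l\ge2$ we have
\[
n^{-(l-2)/2}\rho\Lambda^l\le\rho\Lambda^2\rho^{l-2}\le\Lambda_1^{l+1}.
\]
H\"older's and Young's inequalities now give $\E T^{2p}\prec\Lambda_1^{2p}$. Since $p$ is arbitrary, $T\prec\Lambda_1$. After $j$ iterations we get $T\prec n^{(2/3)^j/2}\rho$, and $j$ is arbitrary.
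\end{proof}

\begin{corollary}\label{cor_dep}
The bounds \eqref{base} hold when each of $u,v$ is either a bounded deterministic real vector or a row statistic.
\end{corollary}

\begin{proof}
Apply Lemma \ref{lem_avg}(b) to $f_i=G_{iv}$ and to $f_i=\im G_{iv}$. Take $v$ deterministic first. By symmetry of $G$, the result verifies the hypothesis when $v$ is a row statistic, and we apply the lemma again.
\end{proof}

\subsection{The leading terms}

For coefficient matrices $b,b'$, put $\bar b:=n^{-1}\sum_ib_i$ and $[b,b']:=n^{-1}\sum_i\langle b_i,b_i'\rangle$.

\begin{proposition}\label{prop_law}
Let $\zeta=\zeta(b)$ and $\zeta'=\zeta(b')$ be flat, and let $v$ be a bounded deterministic real vector. For $z\in\mathbf D$,
\begin{align}
\E\big|G_{v\zeta}+m^2\langle v,\bar b\rangle\big|^2&\prec n^{-1/3},\label{law1}\\
\E\big|G_{\zeta'\zeta}-m[b,b']-m^3\langle\bar b,\bar b'\rangle\big|^2&\prec n^{-1/3}.\label{law2}
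\end{align}
\end{proposition}

\begin{proof}
Let $u$ be $v$ or $\zeta'$, and let $T\in\cS(1)$. We first show that
\begin{equation}\label{stein}
\E\,G_{u\zeta}T=\E\big(-mG_{u\bar b}+\mathbf 1_{u=\zeta'}\,m[b,b']\big)T+O_\prec(n^{-1/3}).
\end{equation}
By \eqref{ward} and Corollary \ref{cor_dep},
\begin{equation}\label{ward2}
\frac1n\sum_i|G_{ui}|\le\Big(\frac{\im G_{uu}}{n\eta}\Big)^{1/2}\prec n^{-1/2}\eta^{-1/4}\le n^{-1/3}.
\end{equation}
Apply \eqref{expand} with $f_i=G_{ui}T\in\cS(1)$. The terms with $r\ge3$ are $O_\prec(n^{-1/2})$.

For $r=2$, flatness gives $|\omega_{ij}^{(2)}|\le Cn^{-2}$. Each term of $\partial_{ij}^2(G_{ui}T)$ contains either a factor $G_{ui}$ or $G_{uj}$, or the deterministic vector $\partial_{ij}u$, whose norm is at most $Cn^{-1/2}$. The other factors are $O_\prec(1)$. By \eqref{ward2}, these terms contribute $O_\prec(n^{-1/3})$.

For $r=1$, formula \eqref{deriv} gives
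\[
\partial_i^b(G_{ui}T)=G_{ui}\big(\partial_i^bT-G_{\wh b_ii}T\big)-G_{u\wh b_i}G_{ii}T+\big((\partial_i^bu)^\top Ge_i\big)T .
\]
The average over $i$ of the first term is $O_\prec(n^{-1/3})$, by \eqref{ward2}. In the second term, $G_{ii}=m+O_\prec(n^{-1/3})$ and $\|\wh b_i-b_i\|\le Cn^{-1/2}$. Its average is therefore $-mG_{u\bar b}T+O_\prec(n^{-1/3})$. The third term vanishes if $u=v$. If $u=\zeta'$, then \eqref{deriv} and flatness show that $\partial_i^b\zeta'$ equals $\langle b_i,b_i'\rangle e_i$ plus a deterministic vector of norm $O(n^{-1/2})$. The average of the third term is then $m[b,b']T+O_\prec(n^{-1/3})$. This proves \eqref{stein}.

Now take $u=v$, and let $T$ be the complex conjugate of the quantity inside the modulus in \eqref{law1}. It belongs to $\cS(1)$ by Corollary \ref{cor_dep}. Since $G_{v\bar b}=m\langle v,\bar b\rangle+O_\prec(n^{-1/3})$, formula \eqref{stein} gives \eqref{law1}. Next take $u=\zeta'$, and let $T$ be the conjugate of the quantity in \eqref{law2}. Then \eqref{stein} and \eqref{law1} give
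\[
\E|T|^2=-m\,\E\big(G_{\bar b\zeta'}+m^2\langle\bar b,\bar b'\rangle\big)T+O_\prec(n^{-1/3})\prec n^{-1/6}(\E|T|^2)^{1/2}+n^{-1/3},
\]
which implies \eqref{law2}.
\end{proof}

\section{The extreme eigenvalues}\label{sec_eig}

We prove Theorem \ref{thm_main} for $R$. The proof for $-R$ is the same with $-W$ in place of $W$. Indeed, this replacement changes the sign of $Z$, leaves the $\Pi_i$ unchanged, and preserves the form of each error term below.

\subsection{Linearization of the residuals}

Put $Y:=|W-z_0|^{-1/2}$, and define the \emph{edge norm} of a matrix $M$ by $\en M:=\|YMY\|$. Then $\en{M^\top}=\en M$, and
\begin{equation}\label{crude}
\|Y\|\le n^{1/3},\qquad \en M\le n^{2/3}\|M\|,\qquad \en{uv^\top}=\|Yu\|\|Yv\| .
\end{equation}

\begin{lemma}\label{lem_edge}
\begin{itemize}
\item[(i)] If $u$ is a bounded deterministic real vector or a row statistic, then $\|Yu\|\prec1$.
\item[(ii)] Let $M=\diag(W_{ii})$, or let $M=\diag(\zeta)(h\circ W)$ with $\zeta$ flat and $h$ a deterministic real matrix with bounded entries. Then $\en M\prec n^{-1/6}$.
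\end{itemize}
\end{lemma}

\begin{proof}
Let $\eta$ range over the $O(\log n)$ numbers $2^j\eta_0\le1$ with $j\ge0$. Let $Q_\eta$ be the spectral projection of $W$ onto $\{\lambda:\eta\le|\lambda-z_0|<2\eta\}$, with the upper restriction dropped for the largest $\eta$. These projections sum to $I$. On the event $\|W\|\le3$, which holds with high probability,
\begin{equation}\label{shell}
\|YQ_\eta\|\le\eta^{-1/2},\qquad Y^2Q_\eta\le C\im G(2+\ii\eta).
\end{equation}
Part (i) follows by summing over $\eta$ and using Corollary \ref{cor_dep}.

For (ii), write $G=G(2+\ii\eta)$ and $G'=G(2+\ii\eta')$. If $M=\diag(\zeta)(h\circ W)$, let $w_i$ be the vector $(h_{ij}W_{ij})_j$. It is a row statistic: its coefficient matrix has the entries $h_{ij}$ in column $i$ and zeros elsewhere. We have
\[
\tr\big(\im G\,M\,\im G'\,M^\top\big)=\sum_{i,l}\zeta_i\zeta_l\,\im G_{li}\,\im G'_{w_iw_l}.
\]
If $M=\diag(W_{ii})$, the same formula holds with $w_i=e_i$ and the balanced statistic $\zeta=\zeta(I)$. In both cases $\im G_{li}\im G'_{w_iw_l}\in\cS(\sqrt{\eta\eta'})$, by Corollary \ref{cor_dep}. Two applications of Lemma \ref{lem_avg}(a) show that the trace is $O_\prec(\sqrt{\eta\eta'})$.

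By \eqref{shell}, this trace bounds the squared Hilbert--Schmidt norm of $Q_\eta YMYQ_{\eta'}$, up to a constant. Also $\|M\|\prec n^{-1/2}$, by \eqref{hadamard}. Therefore
\[
\|Q_\eta YMYQ_{\eta'}\|\prec\min\big\{(\eta\eta')^{1/4},\ n^{-1/2}(\eta\eta')^{-1/2}\big\}\le n^{-1/6}.
\]
Summing over $\eta$ and $\eta'$ completes the proof.
\end{proof}

\begin{proposition}\label{prop_lin}
We have $R=W-Z-Z^\top+\cV$, where $\cV$ is symmetric, $\|\cV\|\prec n^{-1/2}$ and $\en\cV\prec n^{-1/6}$.
\end{proposition}

\begin{proof}
Put $\wh v_{ij}:=\wh P_{ij}(1-\wh P_{ij})$. For all $i,j$, including $i=j$, define
\begin{equation}\label{Rtilde}
\wt R_{ij}:=W_{ij}\sqrt{v_{ij}/\wh v_{ij}}+n^{-1/2}(P_{ij}-\wh P_{ij})/\sqrt{\wh v_{ij}} .
\end{equation}
Then $R=\wt R-\diag(\wt R_{ii})$. Let $\delta_i:=\wh\theta_i-\theta_i$. By \eqref{regular}, $\delta_i=(\xi_i,0)+O_\prec(n^{-1})$, and $\delta_i\prec n^{-1/2}$. In particular, $\wt R_{ii}=W_{ii}+O_\prec(n^{-1})$. So Lemma \ref{lem_edge}(ii) and \eqref{crude} show that $\diag(\wt R_{ii})$ satisfies both bounds claimed for $\cV$.

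Expand \eqref{Rtilde} to second order in $(\delta_i,\delta_j)$. The Taylor coefficients are smooth kernels, which we denote generically by $h$. By the symmetry of $F$, the part of the second summand that is linear in $\xi$ is $-Z-Z^\top$. Apart from $W-Z-Z^\top$, we obtain boundedly many terms of the following types, and their transposes.
\begin{enumerate}
\item $\diag(\xi^\alpha)(h\circ W)$.
\item $\diag(s)(h\circ W)\diag(s')$, with random vectors satisfying $\|s\|_\infty\|s'\|_\infty\prec n^{-1}$.
\item $n^{-1/2}\diag(s)\,h$, with a random vector satisfying $\|s\|_\infty\prec n^{-1}$.
\item $n^{-1/2}\diag(\xi^\alpha)\,h\,\diag(\xi^\beta)$.
\item Matrices with entries $O_\prec(n^{-2})$. These include the Taylor remainders.
\end{enumerate}
Each term has operator norm $O_\prec(n^{-1/2})$, by \eqref{hadamard} or by the size of its entries. It remains to bound the edge norms.

Type 1 is covered by Lemma \ref{lem_edge}(ii). Types 2 and 5 have operator norm $O_\prec(n^{-1})$, so \eqref{crude} suffices. For types 3 and 4 we insert \eqref{fourier}; the terms with $\nu>n$ are negligible. Type 3 becomes
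\[
\sum_\nu\alpha_\nu(s\circ\varphi_\nu)(n^{-1/2}\phi_\nu)^\top .
\]
Here $\|Y(s\circ\varphi_\nu)\|\prec n^{1/3}n^{-1/2}$ by \eqref{crude}, and $\|Yn^{-1/2}\phi_\nu\|\prec1$ by Lemma \ref{lem_edge}(i). The edge norm is thus $O_\prec(n^{-1/6})$. Type 4 becomes
\[
n^{-1/2}\sum_\nu\alpha_\nu(\varphi_\nu\circ\xi^\alpha)(\phi_\nu\circ\xi^\beta)^\top .
\]
Both vectors are row statistics, so the edge norm is $O_\prec(n^{-1/2})$.
\end{proof}

\subsection{Reduction to low rank}

Truncate the expansion \eqref{fourier} of each component of $g$ at $\nu\le n^{1/50}$. This changes $\Pi_i$, $\cC$ and $Z$ by $O(n^{-10})$ in norm. We absorb the change of $Z$ into $\cV$ and keep the same notation. The gap between $2$ and the spectrum of $\cC$ remains at least $\tau/2$.

The ranges of all the $\Pi_i$ now lie in one deterministic subspace of dimension at most $dn^{1/50}$. Put $\bar\Pi:=n^{-1}\sum_i\Pi_i$, and let $\cT$ be the sum of that subspace and the range of $\bar\Pi^\top$. Then $q:=\dim\cT\le2dn^{1/50}$. If $u\perp\cT$, then $\Pi_i^\top u=0$ and $\bar\Pi u=0$, so $\cC u=u$. Hence $\cT$ is invariant under $\cC$ and contains all eigenvectors with eigenvalue different from $1$.

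Let the columns $\Phi_1,\dots,\Phi_q$ of $\Phi$ be an orthonormal basis of $\cT$, and put
\[
L:=\Phi^\top\bar\Pi\Phi,\qquad \Gamma:=\frac1n\sum_i\Phi^\top\Pi_i\Pi_i^\top\Phi,\qquad \cC_\cT:=\Phi^\top\cC\Phi=I-L-L^\top+\Gamma .
\]
These matrices have bounded norm. By \eqref{defZ}, the rows of $Z$ lie in $\cT$, so $Z=\Xi\Phi^\top$ with $\Xi:=Z\Phi$. The $a$-th column of $\Xi$ is the row statistic $\zeta(b^a)$ with rows $b^a_i=\Pi_i^\top\Phi_a$. It is flat, because $\psi_{ij}$ is bounded and $\|g_i^\top\Phi_a\|\le C\sqrt n$. We have obtained
\begin{equation}\label{lowrank}
R=H-UJU^\top,\qquad H:=W+\cV,\qquad U:=(\Phi,\ \Xi),\qquad J:=\begin{pmatrix}0&I_q\\I_q&0\end{pmatrix}.
\end{equation}

Note that $\bar b^a=\bar\Pi^\top\Phi_a\in\cT$ and $[b^a,b^{a'}]=\Gamma_{aa'}$. Apply \eqref{iso} and Proposition \ref{prop_law} to each entry of $U^\top GU$. For deterministic $z\in\mathbf D$, this gives
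\begin{equation}\label{Nm}
\E\big\|J-U^\top G(z)U-\mathcal N(m(z))\big\|^2\prec q^2n^{-1/3},
\end{equation}
where
\[
\mathcal N(m):=\begin{pmatrix}-mI&I+m^2L^\top\\ I+m^2L&-m\Gamma-m^3LL^\top\end{pmatrix}.
\]
The right side of \eqref{Nm} is a negative power of $n$.

Let $m\in[-1,0)$ be bounded away from zero. The upper left block of $\mathcal N(m)$ is positive definite, and its Schur complement is
\[
-m\Gamma-m^3LL^\top+m^{-1}(I+m^2L)(I+m^2L^\top)=|m|\big(\cC_\cT-(1+m^{-2})I\big).
\]
The congruence that block-diagonalizes $\mathcal N(m)$ is bounded and has a bounded inverse. Suppose that $1+m^{-2}$ stays at a positive distance from the spectrum of $\cC$. Then, for every real symmetric $\mathcal N'$ with $\|\mathcal N'-\mathcal N(m)\|=o(1)$ and all large $n$,
\begin{equation}\label{inertiaN}
n_+(\mathcal N')=q+\#\{a:\mu_a>1+m^{-2}\}.
\end{equation}

\subsection{Counting eigenvalues}

Let $E\in\R$ be such that $H-E$ is invertible. We compute the inertia of
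\[
\begin{pmatrix}H-E&U\\U^\top&J\end{pmatrix}
\]
through each of its two Schur complements. Since $J^{-1}=J$ and $n_+(J)=q$, formula \eqref{lowrank} gives
\begin{equation}\label{count}
n_+(R-E)=n_+(H-E)+n_+\big(J-U^\top(H-E)^{-1}U\big)-q .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm_main}(ii)]
Put $\gamma:=1/50$. Call $E$ \emph{good} if $|E-2|\le n^\gamma\eta_0$ and the distance from $E$ to the spectrum of $W$ is at least $n^{-\gamma}\eta_0$. The following estimates hold simultaneously for all good $E$.

For each eigenvalue $\lambda$ of $W$, we have
\begin{equation}\label{good}
|\lambda-z_0|\le|\lambda-E|+2n^\gamma\eta_0\le3n^{2\gamma}|\lambda-E| .
\end{equation}
So the inverse of $Y(W-E)Y$ has norm at most $3n^{2\gamma}$. The matrix $Y(H-E)Y$ differs from $Y(W-E)Y$ by $\en\cV\prec n^{-1/6}$ in norm. Hence, with high probability, it is invertible and has the same inertia:
\[
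n_+(H-E)=n_+(W-E).
\]
The inverses of the two matrices differ by $O_\prec(n^{4\gamma-1/6})$. Lemma \ref{lem_edge}(i) gives $\|YU\|^2\prec q$, and therefore
\[
\big\|U^\top\big[(H-E)^{-1}-(W-E)^{-1}\big]U\big\|\prec qn^{4\gamma-1/6}.
\]
Next, \eqref{good} implies
\[
\Big|\frac1{\lambda-E}-\frac1{\lambda-z_0}\Big|\le6n^{3\gamma}\im\frac1{\lambda-z_0}.
\]
Together with Corollary \ref{cor_dep}, this yields
\[
\big\|U^\top\big[(W-E)^{-1}-G(z_0)\big]U\big\|\le6n^{3\gamma}\tr\big(U^\top\im G(z_0)U\big)\prec qn^{3\gamma-1/3}.
\]
Both errors are negative powers of $n$. Moreover, $m(z_0)=-1+O(n^{-1/3})$. So \eqref{Nm} shows that $J-U^\top(H-E)^{-1}U$ is within $o(1)$ of $\mathcal N(-1)$ for all good $E$, with probability tending to one. On this event, \eqref{inertiaN} and \eqref{count} give
\begin{equation}\label{countgood}
n_+(R-E)=n_+(W-E)+k_0\qquad\text{for all good }E .
\end{equation}

By rigidity, $\lambda_k(W)-2\prec\eta_0$, and $W$ has $O_\prec(1)$ eigenvalues within $2\eta_0$ of $\lambda_k(W)$. The points within $\eta_0$ of $\lambda_k(W)$ that are not good thus have total length $O_\prec(n^{-\gamma}\eta_0)$. So, with high probability, there are good points $E_-<\lambda_k(W)<E_+$ within $n^{-\gamma/2}\eta_0$ of $\lambda_k(W)$. By \eqref{countgood},
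\[
n_+(R-E_-)\ge k_0+k>n_+(R-E_+).
\]
This means that $E_-<\lambda_{k_0+k}(R)\le E_+$, which proves (ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_main}(i)]
The map $E\mapsto1+m(E)^{-2}$ is an increasing homeomorphism of $[2,\infty)$, with inverse $\mu\mapsto\mu/\sqrt{\mu-1}$. Let $E\in[2+\tau',C_0]$ be deterministic, and suppose that $1+m(E)^{-2}$ is at distance at least $\tau'>0$ from the spectrum of $\cC$.

Rigidity and $\|\cV\|\prec n^{-1/2}$ give, with high probability, $n_+(H-E)=0$ and
\[
\|(H-E)^{-1}-G(E+\ii\eta_0)\|\prec n^{-1/2}.
\]
Also $\|U\|^2\prec q$. By \eqref{Nm}, \eqref{inertiaN} and \eqref{count}, with probability tending to one,
\[
n_+(R-E)=\#\{a:\mu_a>1+m(E)^{-2}\}.
\]
Fix $\delta>0$. Recall that $k_0$ and $\mu_1$ are bounded, and that $\mu_a\ge2+\tau/2$ for $a\le k_0$. So there are such points $E$ on both sides of each $\mu_a/\sqrt{\mu_a-1}$, within distance $\delta$ of it, with $\tau'$ depending on $\delta$ but not on $n$. This proves (i).

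The remaining assertions of the theorem follow from (i), (ii) and Theorem \ref{thm_known}(iii).
\end{proof}

\section{Estimators}\label{sec_est}

We use two elementary bounds. If $\zeta$ is flat and $h$ is deterministic with bounded entries, then
\begin{equation}\label{elem}
\sum_jh_{ij}\zeta_j\prec1,\qquad \sum_jh_{ij}W_{ij}\zeta_j\prec n^{-1/2}.
\end{equation}
The first is Hoeffding's inequality. For the second, remove the term $j=i$, and remove from each $\zeta_j$ the summand containing $W_{ji}$. This costs $O_\prec(n^{-1/2})$ in total. What remains of the $\zeta_j$ is independent of the $i$-th row of $W$, and Hoeffding's inequality applies conditionally.

\begin{proof}[Proof of Theorem \ref{thm_step}]
Let $\xi$ be the linear term in \eqref{regular} for $\wt\theta$, and write $\mathcal I_i:=\mathcal I_i(\theta)=n^{-1}g_i^\top g_i$. Taylor's formula gives
\[
S_i(\wt\theta)=S_i(\theta)-\mathcal I_i\xi_i+\frac1n\sum_jh_{ij}\xi_j+\frac1{\sqrt n}\sum_jW_{ij}\big(h'_{ij}\xi_i+h''_{ij}\xi_j\big)+O_\prec(n^{-1}),
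\]
with bounded deterministic $d\times d$ matrices $h_{ij},h'_{ij},h''_{ij}$. Both sums are $O_\prec(n^{-1})$, by \eqref{elem} and the bound $\sum_jW_{ij}h'_{ij}\prec1$. Furthermore,
\[
S_i(\theta)=n^{-1/2}\sum_jg_{ij}W_{ij}+O(n^{-1}),\qquad \mathcal I_i(\wt\theta)=\mathcal I_i+O_\prec(n^{-1/2}).
\]
Inserting these into \eqref{onestep}, we see that $\xi_i$ cancels, and that $\wh\theta$ is regular with $\psi_{ij}=\mathcal I_i^{-1}g_{ij}$. Thus $\Pi_i=g_i(g_i^\top g_i)^{-1}g_i^\top$ is an orthogonal projection, and $\|\cC\|\le1$. Now apply Theorem \ref{thm_main}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_dcbm}]
We may use the true labels, since this changes $R$ only on an event of vanishing probability. Put $x_i:=n^{-1}\sum_jP_{ij}\in[\tau,1]$. The ratio $x_i/t_i$ depends only on $s(i)$, so $P_{ij}=x_ix_j\beta_{s(i)s(j)}$ for a bounded symmetric matrix $\beta$. One checks that $\beta_{ab}=n^2\bar O_{ab}/(\bar O_a\bar O_b)$, where the bars mean that $A$ is replaced by $P$. Assumption \ref{ass} holds with $\theta_i=(x_i,e_{s(i)},\beta)$ and
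\[
F\big((x,u,\beta),(x',u',\beta')\big)=\tfrac12xx'\big(u^\top\beta u'+u'^\top\beta'u\big).
\]
The fit \eqref{degfit} corresponds to $\wt x_i=d_i/n$ and $\wt\beta_{ab}=n^2O_{ab}/(O_aO_b)$. Since $\bar O_{ab}\ge\tau^3n^2$ and $O_{ab}-\bar O_{ab}\prec n$, we have $\wt\beta-\beta\prec n^{-1}$. So this estimator is regular, with
\[
\psi_{ij}=\sqrt{v_{ij}},\qquad g_{ij}=\frac{P_{ij}}{x_i\sqrt{v_{ij}}}.
\]
We have $\mathcal I_i(\theta)\ge\tau$, and \eqref{onestep} reduces to \eqref{degfit2}. Part (i) follows from Theorem \ref{thm_step}.

For (ii), note that $\psi_i^\top g_i=n$, so $\Pi_i$ is an oblique projection of rank one. Hence
\[
\|I-\Pi_i\|^2=\|\Pi_i\|^2=\frac{\sum_jP_{ij}(1-P_{ij})^{-1}\cdot\sum_jP_{ij}(1-P_{ij})}{\big(\sum_jP_{ij}\big)^2}\le\frac{(2-p_*)^2}{4(1-p_*)} .
\]
The last step is Kantorovich's inequality for the values $1-P_{ij}\in[1-p_*,1]$, with weights proportional to $P_{ij}$. The right side bounds $\|\cC\|$, and it is less than $2$ when $p_*<2\sqrt2-2$.

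For (iii), the $\Pi_i$ and their transposes vanish on the orthogonal complement of the two normalized community indicators. In the basis formed by these indicators, a node $i$ of the first community has
\[
I-\Pi_i=\frac1{1.48}\begin{pmatrix}0.5&-3.5\\-0.14&0.98\end{pmatrix}.
\]
For the second community the two coordinates are exchanged. So $(1,\pm1)/\sqrt2$ are eigenvectors of $\cC$, with eigenvalues
\[
\frac{0.36^2+2.52^2}{2\cdot1.48^2}=\Big(\frac{45}{37}\Big)^2<2,\qquad \frac{0.64^2+4.48^2}{2\cdot1.48^2}=\Big(\frac{80}{37}\Big)^2>2 .
\]
All other eigenvalues equal $1$. Now apply Theorem \ref{thm_main}(i).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_rank}]
Write $P=X\Lambda X^\top$, where $X^\top X=nI_K$ and $\Lambda$ is diagonal with $\tau\le|\Lambda_{aa}|\le1$. The rows $x_i$ of $X$ are bounded, because $X=n^{-1}PX\Lambda^{-1}$. Assumption \ref{ass} holds with $\theta_i=(x_i,\Lambda)$ and $F=\frac12(x^\top\Lambda x'+x'^\top\Lambda'x)$. Since $v_{ij}\le1/4$, we have $\mathcal I_i(\theta)\ge4\tau^2I$. By Theorem \ref{thm_step}, it suffices to show that the spectral fit is regular in some factorization. Expansions of this kind are known, see \cite{CTP}; we give a short proof.

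Put $\cE:=A-P$. By \eqref{hadamard}, $\|\cE\|\prec\sqrt n$, so $\|\wh\Lambda^{-1}\|\prec n^{-1}$ by Weyl's inequality. Let $Q:=I-XX^\top/n$. From $Q\wh U\wh\Lambda=Q\cE\wh U$ we get $\|Q\wh U\|\prec n^{-1/2}$. Hence the $K\times K$ matrix $T:=n^{-1/2}X^\top\wh U$ satisfies $TT^\top=I+O_\prec(n^{-1})$. Define
\[
\wt X:=\sqrt n\,\wh UT^{-1},\qquad N:=T\wh\Lambda T^{-1},\qquad \wt\Lambda:=n^{-1}NTT^\top .
\]
Then $\wt\Lambda$ is symmetric, $\wt P=\wt X\wt\Lambda\wt X^\top$, $X^\top\wt X=nI$, and $\|\wt X-X\|\prec1$. The eigenvalue equation becomes
\begin{equation}\label{eigeq}
\wt XN=nX\Lambda+\cE\wt X .
\end{equation}
Multiply it by $X^\top/n$. Since $X^\top\cE X\prec n$ by Hoeffding's inequality, we find $N=n\Lambda+O_\prec(1)$. Therefore $\wt\Lambda=\Lambda+O_\prec(n^{-1})$, and $M:=n\Lambda N^{-1}=I+O_\prec(n^{-1})$. Iterating \eqref{eigeq} gives
\[
\wt X=XM+\cE XMN^{-1}+\cE^2XMN^{-2}+\cE^3\wt XN^{-3}.
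\]
The last term has norm $O_\prec(n^{-1})$. Each column of $n^{-1}\cE X$ is a flat row statistic, up to entries $O(n^{-1})$. So the entries of $\cE X$ are $O_\prec(\sqrt n)$, and those of $\cE^2X$ are $O_\prec(n)$ by \eqref{elem}. We conclude that, entrywise,
\[
\wt X=X+n^{-1}\cE X\Lambda^{-1}+O_\prec(n^{-1}).
\]
This is \eqref{regular} with $\psi_{ij}=\sqrt{v_{ij}}\,\Lambda^{-1}x_j$.
\end{proof}

\end{document}
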